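# Stable Yang–Mills–Higgs pairs on the three-sphere: rigidity for small mass and nontrivial local minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Jin and Wen proved a rigidity theorem for weakly stable Yang–Mills–Higgs pairs on $S^n$, $n\ge4$. On $S^3$ the corresponding statement was known for the self-dual abelian model. We prove it on $S^3$ for every compact group, representation and potential, under an explicit bound on the mass that the Higgs field gives to the gauge field. The bound holds automatically for the field equations of Han–Jin–Wen on the unit sphere. We also show that some bound is necessary. We construct explicit non-flat $SO(3)$ solutions on the trivial bundle, find their exact range of stability, and prove that they are local minimizers in the interior of that range.

## 1. Introduction

### Setting

Let $G$ be a compact Lie group with an invariant inner product on $\mathfrak g$. Let $\mathbb V$ be an orthogonal representation of $G$, and let $W:\mathbb V\to\mathbb R$ be smooth and $G$-invariant. For a $G$-connection $A$ over a closed Riemannian manifold $M$ and a section $u$ of the associated bundle, set
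$$\mathcal E(A,u)=\int_M \tfrac12|F|^2+\tfrac12|Du|^2+W(u).$$
Here $F$ is the curvature and $D$ the covariant derivative of $A$.

A smooth critical point is *weakly stable* if the Hessian $Q$ of $\mathcal E$ is nonnegative. Gauge directions lie in the kernel of $Q$, so this agrees with the definition in [HJW]. A *vacuum* is a pair gauge equivalent to $(d,u_0)$, where $u_0$ is constant, $W'(u_0)=0$ and $W''(u_0)\ge0$. Vacua are weakly stable.

The *standard model* considered in [HJW] has $G\subset SO(r)$, $\mathbb V=\mathbb R^r$, and
$$W_\lambda(u)=\tfrac\lambda8(1-|u|^2)^2,\qquad |\xi|^2=\theta\operatorname{tr}(\xi^T\xi).$$
We take $\lambda>0$, so its vacua have $|u|=1$. Its first field equation is
$$d_A^*F=-\tfrac1{2\theta}\operatorname{pr}_{\mathfrak g}\big(Du\otimes u^*-u\otimes (Du)^*\big).$$
The field equations displayed in [HJW] are those with $\theta=1$, although Section 2 of that paper writes the inner product with $\theta=\frac12$. The difference is immaterial for $n\ge4$. It matters for $n=3$, so we keep $\theta$ as a parameter.

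### Previous results

- Weakly stable pure Yang–Mills connections are flat on $S^n$ for $n\ge5$ (Simons; see [BL]) and on $S^3$ (see Stern [S, Theorem 4.1]). Non-round spheres of dimension at least five are treated in [KOT, HW].
- Cheng [C] proved that stable critical points of the self-dual $U(1)$ model on $S^n$, $n\ge4$, are vacua. He proposed the same statement for $n=3$.
- Han, Jin and Wen [HJW, Theorem 1.1] treated the standard model for all $G$. A weakly stable pair is a vacuum if $n\ge5$. It satisfies $Du=0$ and $d_A^*F=0$ if $n=4$.
- Jin [J] recently proved Cheng's statement on $S^3$ at every scale, using variations introduced by Badran [B]. His theorem concerns $G=U(1)$, $\mathbb V=\mathbb C$ and the self-dual value of $\lambda$.

I know of no earlier stability classification for the nonabelian coupled system on $S^3$, and of no earlier stable non-vacuum solution of the standard model there.

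### New results

Define the *squared mass* of a pair by
$$\mu=\max\{|\xi\, u(x)|^2:\ x\in M,\ \xi\in\mathfrak g_x,\ |\xi|=1\},$$
where $\mathfrak g_x$ is the fibre of the adjoint bundle. Write $\|\cdot\|$ for the $L^2$ norm, and put
$$J=d_A^*F,\qquad K=\|J\|^2+2\|Fu\|^2 .$$

**Theorem A.** *Let $G,\mathbb V,W$ be arbitrary. Every weakly stable critical point on the unit sphere $S^3$ satisfies*
$$4\|F\|^2\le3\|J\|^2+2\|Fu\|^2,\tag{1}$$
$$(K+2\|F\|^2)\,\|Du\|^2\le 2K\|F\|^2.\tag{2}$$
*It is a vacuum in each of the following cases:*

1. *$\mu<\mu_0:=(3\sqrt{41}-7)/16=0.763\ldots$;*
2. *$\mathfrak g$ is abelian and $\mu<\sqrt6$;*
3. *$A$ is a Yang–Mills connection and $\mu<2$.*

For the examples, let $N\ge4$, $G=SO(3)$, $\mathbb V=\operatorname{Hom}(\mathbb R^N,\mathbb R^3)$ and $W=W_\lambda$ with $\lambda>2$. Use the oriented frame bundle of $S^3\subset\mathbb R^4\subset\mathbb R^N$, which is trivial. Let $\Pi_x:\mathbb R^N\to T_xS^3$ be orthogonal projection, and put
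$$A=\text{the Levi-Civita connection},\qquad u=\rho\,\Pi,\qquad \rho^2=\frac{\lambda-2}{3\lambda}.\tag{3}$$
Given $\mu>0$, equip $\mathfrak{so}(3)$ with $|\xi|^2=(\rho^2/\mu)\operatorname{tr}_{\mathbb R^3}(\xi^T\xi)$. Then the squared mass of (3) is $\mu$.

**Theorem B.** *The pair (3) is a critical point for which $F$ and $Du$ vanish nowhere. It is weakly stable if and only if*
$$2\le\mu\le\frac{3(\lambda-2)}{\lambda+10}.\tag{4}$$
*If both inequalities are strict, it is a local minimizer of $\mathcal E$ in the $H^1$ topology. The minimum is strict modulo gauge transformations and the action of $O(N)$ on $\mathbb R^N$.*

The interval (4) is nonempty for $\lambda\ge26$. Hence the constant $2$ in case 3 of Theorem A is optimal. The examples have $J=0$, $\|Fu\|^2=\mu\|F\|^2$ and $\|Du\|^2=\frac\mu2\|F\|^2$. They give equality in (1) at $\mu=2$, and approach equality in (2) as $\mu\to3$, $\lambda\to\infty$.

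**Corollary C.** *Consider the standard model on the round three-sphere of radius $R$.*

*(a) If $R^2\le3\theta/2$, then for all $G$, $r$ and $\lambda>0$, every weakly stable pair has $F=0$, $Du=0$ and $|u|=1$. In particular, for the field equations displayed in [HJW] ($\theta=R=1$), the conclusion of [HJW, Theorem 1.1(1)] also holds for $n=3$.*

*(b) If $N\ge4$ and*
$$6\theta N+2/\lambda<R^2<9\theta N-10/\lambda,$$
*then there is a non-vacuum local minimizer for $G=SO(3)\subset SO(3N)$. Such an $N$ exists for every $R^2>24\theta$ when $\lambda$ is large, and for every $\lambda>0$ when $R$ is large.*

Thus the all-scales theorem of [J] does not extend to general structure groups. In dimension three, unlike in higher dimensions, the answer depends on the radius.

The trace formula used in the proof also extends the results for $n\ge4$ to arbitrary potentials and to non-round metrics. For pure Yang–Mills fields, conditions of this type go back to [KOT].

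**Theorem D.** *Let $M\subset\mathbb R^{n+1}$, $n\ge4$, be a closed connected hypersurface with principal curvatures $\kappa_i>0$, and put $H=\sum\kappa_i$. Suppose that $2(\kappa_i+\kappa_j)\le H$ for all $i\neq j$. For arbitrary $G,\mathbb V,W$, every weakly stable critical point has $Du=0$ and $d_A^*F=0$. If the inequalities are strict, it is a vacuum.*

The strict inequalities hold, for example, when $\kappa_{\max}<\frac{n-2}2\kappa_{\min}$ pointwise.

**What remains open.** The optimal constant in case 1 of Theorem A lies in $[\mu_0,2]$, and I do not determine it. With $\theta=\frac12$ and $R=1$, the general bound is only $\mu\le1$. In that normalization Theorem A covers all abelian groups, and $SU(2)$, $SU(3)$, $SU(4)$, $Sp(k)$ in their defining representations, where $\mu\le\frac34$. It does not cover every group.

## 2. The Hessian and a trace formula

We use orthonormal frames, with $|F|^2=\sum_{i<j}|F_{ij}|^2$ and $J_j=-\sum_i\nabla_iF_{ij}$. The field equations are
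$$\langle J_j,\xi\rangle=-\langle D_ju,\xi u\rangle\quad(\xi\in\mathfrak g_x),\qquad D^*Du+W'(u)=0.\tag{5}$$
For an adjoint-valued one-form $a$, put $C(a)=\int\sum_{i,j}\langle F_{ij},[a_i,a_j]\rangle$. Expanding $\mathcal E(A+ta,u+tw)$ gives
$$Q(a,w)=\|d_Aa\|^2+C(a)+\|Dw+au\|^2+\int 2\sum_i\langle D_iu,a_iw\rangle+W''(u)(w,w).\tag{6}$$
On the unit $S^3$, the Weitzenböck formula [BL] reads
$$\|d_Aa\|^2+\|d_A^*a\|^2=\|\nabla a\|^2+2\|a\|^2+C(a).\tag{7}$$

Let $M\subset\mathbb R^{n+1}$ be a closed hypersurface with unit normal $\mathbf n$ and shape operator $B=d\mathbf n$. Split the standard basis vectors as $X_\alpha+f_\alpha\mathbf n$, with $X_\alpha$ tangent to $M$. Then $\nabla X_\alpha=-f_\alpha B$, $\nabla f_\alpha=BX_\alpha$, and
$$\sum f_\alpha^2=1,\qquad\sum f_\alpha X_\alpha=0,\qquad\sum X_\alpha\otimes X_\alpha=g.\tag{8}$$
Following [LS, BL, HJW], set $a^\alpha=\iota_{X_\alpha}F$ and $w^\alpha=D_{X_\alpha}u$.

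**Lemma 1.** *At a critical point, in a frame of principal directions,*
$$\sum_\alpha Q(a^\alpha,w^\alpha)=\int\sum_{i<j}(\kappa_i+\kappa_j)(2\kappa_i+2\kappa_j-H)|F_{ij}|^2+\sum_i\kappa_i(2\kappa_i-H)|D_iu|^2 .$$

For the round sphere and $W=W_\lambda$, this is the trace formula of [HJW].

*Proof.* Let $\varphi_t$ be the flow of $X=X_\alpha$, and write $f=f_\alpha$. Pull $(A,u)$ back by the horizontal lift of $\varphi_t$. The resulting curve has velocity $(a^\alpha,w^\alpha)$. Its energy equals that of the fixed pair $(A,u)$ in the metric $g_t=\varphi_{-t}^*g$. By criticality, the second derivative of this energy at $t=0$ is $Q(a^\alpha,w^\alpha)$.

At $t=0$,
$$\dot g=-\mathcal L_Xg=2fB,\qquad \ddot g=\mathcal L_X^2g=4f^2B^2-2\langle BX,X\rangle B-2f\nabla_XB.$$
Fix a point, and let $\Phi$ be the energy density there, including the volume element, as a function of the metric. By (8),
$$\sum_\alpha\frac{d^2}{dt^2}\Big|_{0}\Phi(g_t)=\Phi''(2B,2B)+\Phi'(4B^2-2HB).$$
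This is the second derivative of $\Phi$ along the single diagonal path $g_{ii}(t)=\exp(\kappa_i(2t-Ht^2))$.

Along that path, the terms $\frac12|F_{ij}|^2$, $\frac12|D_iu|^2$ and $W$ are multiplied by
$$\exp\big((t-\tfrac12Ht^2)(H-2k)\big),$$
with $k=\kappa_i+\kappa_j$, $k=\kappa_i$ and $k=0$ respectively. The second derivative of this factor at $0$ is $2k(2k-H)$. ∎

**Proof of Theorem D.** In Lemma 1, the coefficients of $|F_{ij}|^2$ are nonpositive and those of $|D_iu|^2$ are negative. So stability gives $Du=0$, and (5) gives $J=0$ and $W'(u)=0$.

Strict inequalities also give $F=0$. Since $M$ is a sphere, $A$ is then gauge equivalent to $d$, and $u$ becomes a constant $u_0$. Taking $a=0$ and $w$ constant in (6) gives $W''(u_0)\ge0$. ∎

*Remark.* For $n=4$, [HJW, Theorem 1.1(2)] also asserts that $|u|=1$. The alternative $u\equiv0$ must be allowed. Indeed, let $A$ be the basic $SU(2)$ instanton on $S^4$, with $\mathbb V=\mathbb C^2$ and $u=0$. Then $Q$ is the sum of the nonnegative Yang–Mills Hessian and $\|Dw\|^2-\frac\lambda2\|w\|^2$. There are no nonzero parallel sections, so $Q\ge0$ for small $\lambda>0$.

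## 3. Proof of Theorem A

On the unit $S^3$, Lemma 1 gives
$$\sum_\alpha Q(a^\alpha,w^\alpha)=2\|F\|^2-\|Du\|^2,\tag{9}$$
which has no sign. We therefore bound the ratio $\|J\|^2/\|F\|^2$ from both sides. The lower bound comes from the variation $*F$, familiar from the pure Yang–Mills case [S]. The upper bound comes from giving $a^\alpha$ and $w^\alpha$ different weights.

**Lemma 2.** *At any critical point on the unit $S^3$, and for all $s\in\mathbb R$,*
$$Q(*F,0)\le\tfrac32\|J\|^2-2\|F\|^2+\|Fu\|^2,\tag{10}$$
$$\sum_\alpha Q(sa^\alpha,w^\alpha)=(1-s)^2K+2s^2\|F\|^2-\|Du\|^2.\tag{11}$$

*Proof.* Put $b=*F$. The Bianchi identity gives $d_A^*b=0$, and $|d_Ab|=|J|$. By (7),
$$C(b)=\|J\|^2-\|\nabla F\|^2-2\|F\|^2.\tag{12}$$
Hence
$$Q(b,0)=2\|J\|^2-\|\nabla F\|^2-2\|F\|^2+\|Fu\|^2.$$
The skew part of $\nabla b$ has squared norm $\frac12|d_Ab|^2$, so $|\nabla F|^2\ge\frac12|J|^2$. This proves (10).

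*The connection terms in (11).* We have
$$\nabla_ia^\alpha_j=(\nabla_iF)(X_\alpha,e_j)-f_\alpha F_{ij},\qquad d_A^*a^\alpha=-J(X_\alpha).$$
By (8),
$$\sum|a^\alpha|^2=2|F|^2,\qquad\sum|\nabla a^\alpha|^2=2|\nabla F|^2+2|F|^2,$$
$$\sum|d_A^*a^\alpha|^2=|J|^2,\qquad\sum|a^\alpha u|^2=2|Fu|^2.$$
Substituting $b=(F_{23},F_{31},F_{12})$ also gives
$$\sum_\alpha C(a^\alpha)=\int\sum_{i,j,k}\langle F_{ij},[F_{ki},F_{kj}]\rangle=6\int\langle b_3,[b_1,b_2]\rangle=C(b).$$
Therefore (6), (7) and (12) yield
$$\begin{aligned}\sum_\alpha Q(a^\alpha,0)&=2\|\nabla F\|^2+6\|F\|^2+2C(b)-\|J\|^2+2\|Fu\|^2\\&=K+2\|F\|^2.\end{aligned}\tag{13}$$

*The mixed terms.* Polarizing (6) and integrating by parts gives
$$Q\big((a,0),(0,w)\big)=\int\langle w,(d_A^*a)u\rangle+2\sum_j\langle D_ju,a_jw\rangle.$$
By (5),
$$\sum_\alpha\langle w^\alpha,(d_A^*a^\alpha)u\rangle=-\sum_k\langle D_ku,J_ku\rangle=|J|^2.$$
For the other term, integrate by parts in the direction $e_k$ and use $\nabla_kD_ju-\nabla_jD_ku=F_{kj}u$:
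$$\begin{aligned}\int\sum_{j,k}\langle D_ju,F_{kj}D_ku\rangle&=-\int\sum_{j,k}\langle\nabla_kD_ju,F_{kj}u\rangle+\int\sum_j\langle D_ju,J_ju\rangle\\&=-\|Fu\|^2-\|J\|^2.\end{aligned}$$
Thus
$$\sum_\alpha Q\big((a^\alpha,0),(0,w^\alpha)\big)=-K.\tag{14}$$

Equations (9), (13) and (14) give $\sum Q(0,w^\alpha)=K-\|Du\|^2$. Expanding in $s$ now gives (11). ∎

**Proof of Theorem A.** If $F=0$, then $K=0$, and (11) forces $Du=0$. The pair is then a vacuum, as in the proof of Theorem D, and (1) and (2) are trivial.

Suppose $F\not\equiv0$. Inequality (1) follows from (10). Inequality (2) follows from (11) with $s=K/(K+2\|F\|^2)$.

The definition of $\mu$ gives $|Fu|^2\le\mu|F|^2$. Taking $\xi=J_j$ in (5) gives $|J|^2\le\mu|Du|^2$. Put $p=\|J\|^2/\|F\|^2$. Then (1) implies
$$p\ge\frac{4-2\mu}3.\tag{15}$$
Since $K/\|F\|^2\le p+2\mu$ and $t\mapsto t/(t+2)$ is increasing, (2) implies
$$p\le\mu\frac{\|Du\|^2}{\|F\|^2}\le\frac{2\mu(p+2\mu)}{p+2\mu+2}.$$
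Clearing the denominator,
$$p(p+2)\le4\mu^2.\tag{16}$$
Each of the three hypotheses now gives a contradiction.

1. For $\mu\le2$, (15) and (16) give $(4-2\mu)(10-2\mu)\le36\mu^2$. This says $8\mu^2+7\mu-10\ge0$, that is, $\mu\ge\mu_0$.
2. If $\mathfrak g$ is abelian, then $C(b)=0$. Equation (12) and $\|\nabla F\|^2\ge\frac12\|J\|^2$ give $p\ge4$. Then (16) gives $\mu^2\ge6$.
3. If $J=0$, then (15) gives $\mu\ge2$. ∎

## 4. Proof of Theorem B

In this section all tensors, including elements of $\mathfrak{so}(TS^3)$, carry the Hilbert–Schmidt norm. We write $y\otimes v$ for the map $\langle v,\cdot\rangle y$, and $(\cdot,\cdot)$ for the $L^2$ product.

We use the spectrum of the Hodge Laplacian $\nabla^*\nabla+2$ on vector fields of $S^3$ [IT]:

- On gradient fields the eigenvalues are $\nu=l(l+2)$, $l\ge1$, that is, $3,8,15,\dots$
- On divergence-free fields they are $\nu=l^2$, $l\ge2$, that is, $4,9,16,\dots$

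Denote the eigenspaces by $\mathcal X_\nu$. The space $\mathcal X_3$ has dimension $4$, and $\mathcal X_4$ is the $6$-dimensional space of Killing fields.

### Step 1. The field equations

We have $D_i\Pi=-e_i\otimes x$ and $D^*D\Pi=\Pi$. The curvature $F_{ij}=e_i\otimes e_j-e_j\otimes e_i$ is parallel, so $J=0$. Since $\Pi x=0$, we have $\langle D_iu,\xi u\rangle=0$ for all $\xi$. Finally, $|u|^2=3\rho^2$ gives $\frac\lambda2(1-|u|^2)=1$. Thus (5) holds, and $F$ and $Du$ vanish nowhere.

### Step 2. The Hessian

Write a variation of $u$ as $\rho w$, where
$$w=h\Pi+y\otimes x+w'.$$
Here $h\in\operatorname{End}(TS^3)$, $y$ is a vector field, and $w'$ is an $(N-4)$-tuple of vector fields, the component along $(\mathbb R^4)^\perp$.

Adding a gauge direction $(-D\sigma,\sigma u)$ leaves $Q$, $y$ and $w'$ unchanged and adds the skew tensor $\sigma$ to $h$. So we may assume that **$h$ is symmetric**.

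Put $\Lambda=\lambda\rho^2=(\lambda-2)/3$. Direct computation gives
$$D_iw+a_i\Pi=(\nabla_ih+y\otimes e_i+a_i)\Pi+(\nabla_iy-he_i)\otimes x+\nabla_iw',$$
$$\langle D_i\Pi,a_iw\rangle=\langle a_ie_i,y\rangle,\qquad W_\lambda''(u)(w,w)=\Lambda(\operatorname{tr}h)^2-|w|^2.$$

Define an adjoint-valued one-form $\hat y$ by $\hat y_i=y\otimes e_i-e_i\otimes y$. Then
$$|\hat y|^2=4|y|^2,\qquad\langle a,\hat y\rangle=2\sum_i\langle a_ie_i,y\rangle.$$
Insert these formulas in (6), and use $\nabla_ih\perp a_i$ and $(\operatorname{div}h,y)=-(h,\nabla y)$. The result is
$$\frac{\mu}{\rho^2}Q(a,\rho w)=Y(a)+\mu\Big[\|a\|^2+2(a,\hat y)+\mathcal K(h,y)+\|\nabla w'\|^2-\|w'\|^2\Big].\tag{17}$$
Here $Y(a)=\|d_Aa\|^2+C(a)$ is the Yang–Mills Hessian, and
$$\mathcal K(h,y)=P(h)-4(h,\nabla y)+\|\nabla y\|^2+2\|y\|^2,\qquad P(h)=\|\nabla h\|^2+\Lambda\|\operatorname{tr}h\|^2.$$
The form $P$ is positive definite, because parallel symmetric tensors on $S^3$ are multiples of the identity $I$.

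### Step 3. The Yang–Mills part

Write $a_i=\alpha_i\times(\cdot)$, and view $\alpha$ as a $3\times3$ matrix. Its scalar, skew and trace-free symmetric parts give a parallel orthogonal splitting
$$a=a^{(0)}+a^{(1)}+a^{(2)}.$$
The first summand is a function times the parallel form $\omega_i=e_i\times(\cdot)$. The forms $\hat y$, for which $\alpha_i=e_i\times y$, make up the second summand.

Since $F_{ij}=-(e_i\times e_j)\times(\cdot)$ and $|a|^2=2|\alpha|^2$,
$$C(a)=-2\int\big[(\operatorname{tr}\alpha)^2-\operatorname{tr}(\alpha^2)\big]=-2\|a^{(0)}\|^2-\|a^{(1)}\|^2+\|a^{(2)}\|^2.$$
By (7),
$$Y(a)=\|\nabla a\|^2-2\|a^{(0)}\|^2+4\|a^{(2)}\|^2-\|d_A^*a\|^2.\tag{18}$$
We need three consequences.

**(Y1)** $Y(\omega,\cdot)=-2(\omega,\cdot)$. This is the known unstable mode of the Levi-Civita connection as a pure Yang–Mills field.

**(Y2)** If $z\in\mathcal X_\nu$ is a gradient, then $Y(\hat z,\cdot)=(\nu-2)(\hat z,\cdot)$. Indeed, $\nabla z$ is symmetric, so $d_A^*\hat z=0$, and $\nabla^*\nabla\hat z=(\nu-2)\hat z$.

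**(Y3)** $Y(a)\ge0$ whenever $(a,\omega)=0$.

To prove (Y3), note that $A$ is Yang–Mills. So subtracting $d_A\sigma$ from $a$ changes neither $Y(a)$ nor $(a,\omega)$, and we may assume $d_A^*a=0$. Now $a^{(0)}=\phi\,\omega$ with $\int\phi=0$. Hence $\|\nabla a\|^2\ge3\|a^{(0)}\|^2$, and (18) gives the claim.

### Step 4. Minimizing over $h$

Let $Sy$ be the trace-free symmetric part of $\nabla y$. Pointwise,
$$|Sy|^2=|\nabla y|^2-\tfrac12|dy|^2-\tfrac13(\operatorname{div}y)^2 .$$
For $y\in\mathcal X_\nu$ with $\|y\|=1$, this gives:

| type of $y$ | $\Vert Sy\Vert^2$ | $\Vert\operatorname{div}y\Vert^2$ |
|---|---|---|
| gradient | $\frac23(\nu-3)$ | $\nu$ |
| divergence-free | $\frac12(\nu-4)$ | $0$ |

By polarization, both $S$ and $\operatorname{div}$ map distinct eigenspaces to orthogonal subspaces.

Commuting derivatives on the unit $S^3$ gives
$$\nabla^*\nabla(\nabla y)=\nabla(\nabla^*\nabla y)-2\nabla y-2(\nabla y)^T+2(\operatorname{div}y)I.$$
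Hence $\nabla^*\nabla Sy=(\nu-6)Sy$ for $y\in\mathcal X_\nu$.

The minimizer $h_y$ of $\mathcal K(\cdot,y)$ solves $\nabla^*\nabla h+\Lambda(\operatorname{tr}h)I=2Sy+\frac23(\operatorname{div}y)I$. For $y\in\mathcal X_\nu$ it is therefore
$$h_y=\frac2{\nu-6}Sy+\frac{2\operatorname{div}y}{3(\nu+\lambda-2)}I.$$
For a general field $y=\sum y_\nu$, completing the square gives
$$\mathcal K(h,y)=P(h-h_y)+\sum_\nu c_\nu\|y_\nu\|^2.\tag{19}$$
The coefficients, evaluated on a unit $y\in\mathcal X_\nu$, are
$$c_\nu=\nu-\frac{4\|Sy\|^2}{\nu-6}-\frac{4\|\operatorname{div}y\|^2}{3(\nu+\lambda-2)}.$$
In particular,
$$c_3=\frac{3\lambda-1}{\lambda+1},\qquad c_4=4,\qquad c_8=\frac{4(\lambda-2)}{3(\lambda+6)}.$$
All the other coefficients exceed $4$. For divergence-free modes with $\nu\ge9$ we have $c_\nu\ge\nu-\frac{10}3$. For gradient modes with $\nu\ge15$ we have $c_\nu\ge\nu-\frac{32}9-\frac43$.

### Step 5. The exact range of stability

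Decompose orthogonally in $L^2$:
$$a=t\omega+\hat z_3+\hat z_8+a',\qquad y=y_3+y_8+y'.$$
Here $t\in\mathbb R$, $z_\nu\in\mathcal X_\nu$, and $a'$ is orthogonal to $\omega$ and to all $\hat z$ with $z\in\mathcal X_3\oplus\mathcal X_8$. By (17), (19), (Y1) and (Y2),
$$\begin{aligned}\frac\mu{\rho^2}Q={}&(\mu-2)t^2\|\omega\|^2+q_3(z_3,y_3)+q_8(z_8,y_8)\\&+Y(a')+\mu\|a'+\widehat{y'}\|^2+\mu\sum_{\nu\ne3,8}(c_\nu-4)\|y_\nu\|^2\\&+\mu P(h-h_y)+\mu\big(\|\nabla w'\|^2-\|w'\|^2\big),\end{aligned}\tag{20}$$
where
$$q_\nu(z,y)=4(\nu-2+\mu)\|z\|^2+8\mu(z,y)+\mu c_\nu\|y\|^2.$$

Every term in the last two lines of (20) is nonnegative. This follows from (Y3), Step 4, and the bound $\nabla^*\nabla\ge1$ on vector fields. All these terms vanish when $a'=0$, $y'=0$, $w'=0$ and $h=h_y$. So $Q\ge0$ if and only if $\mu\ge2$, $q_3\ge0$ and $q_8\ge0$.

The form $q_\nu$ is nonnegative exactly when $(\nu-2+\mu)c_\nu\ge4\mu$. For $\nu=3$ and $\nu=8$ this reads, respectively,
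$$\mu\le\frac{3\lambda-1}{\lambda+5},\qquad\mu\le\frac{3\lambda-6}{\lambda+10}.$$
The second bound is strictly smaller than the first. This proves (4).

### Step 6. Local minimality

Suppose both inequalities in (4) are strict. Then $q_3$ and $q_8$ are positive definite. By (20), a null vector with $h$ symmetric must satisfy
$$y\in\mathcal X_4,\qquad h=0,\qquad a=-\hat y,\qquad w'\in\mathcal X_3^{\,N-4}.$$
So $\ker Q$ has dimension at most $6+4(N-4)$ modulo gauge directions.

The variations $(0,uZ)$ with $Z\in\mathfrak{so}(N)$ are null, because $\mathcal E$ is $O(N)$-invariant. Their components $(y,w')$ vanish only for $Z\in\mathfrak{so}(N-4)$. They therefore span a space of dimension $6+4(N-4)$ modulo gauge. Thus $\ker Q$ is the tangent space $T$ to the orbit of the gauge group and $O(N)$.

Now use $H^1$ pairs and $H^2$ gauge transformations, which act smoothly in dimension three. Let $\Sigma\subset H^1$ be the orthogonal complement of $T$ for the $L^2$ product of the model. The infinitesimal gauge action $\zeta\sigma=(-D\sigma,\sigma u)$ satisfies $\zeta^*\zeta=D^*D+\mu$, which is an isomorphism $H^2\to L^2$. Hence $H^1=T\oplus\Sigma$. By the inverse function theorem, a symmetry carries every pair near $(A,u)$ to $(A,u)+\eta$ with $\eta\in\Sigma$ small.

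On $\Sigma$, the condition $\zeta^*(a,w)=0$ bounds $|d_A^*a|$ by a constant times $|w|$. So (6) and (7) give a Gårding inequality on $\Sigma$. Null vectors in $\Sigma$ are smooth by elliptic regularity, and hence are zero. Rellich's theorem then gives $Q(\eta)\ge\delta\|\eta\|_{H^1}^2$ on $\Sigma$ for some $\delta>0$.

Since $H^1\subset L^4$, the energy is a continuous quartic polynomial on $H^1$. Therefore
$$\mathcal E\big((A,u)+\eta\big)-\mathcal E(A,u)\ge\tfrac\delta2\|\eta\|_{H^1}^2-O(\|\eta\|_{H^1}^3)\qquad(\eta\in\Sigma).$$
This proves Theorem B. ∎

## 5. Proof of Corollary C

After division by $R$, the energy on the sphere of radius $R$ becomes the energy on the unit sphere with inner product $\theta R^{-2}\operatorname{tr}(\xi^T\xi)$ and potential $W_{\lambda R^2}$.

(a) At a maximum of $|u|^2$, the second equation in (5) gives $(1-|u|^2)|u|^2\ge0$. So $|u|\le1$. The nonzero singular values of a skew matrix occur in pairs, so $|\xi u|^2\le\frac12\operatorname{tr}(\xi^T\xi)$. Hence
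$$\mu\le\frac{R^2}{2\theta}\le\frac34<\mu_0,$$
and Theorem A applies.

(b) On $\mathbb V=\mathbb R^{3N}$ the trace form is $N\operatorname{tr}_{\mathbb R^3}$. The pair (3), with $\lambda R^2$ in place of $\lambda$, therefore has
$$\mu=\frac{\lambda R^2-2}{3\theta N\lambda}.$$
Condition (4) becomes $6\theta N+2/\lambda\le R^2\le9\theta N-10/\lambda$, and Theorem B applies.

The intervals $(6\theta N,9\theta N)$ with $N\ge4$ cover $(24\theta,\infty)$. For fixed $\lambda$, consecutive intervals $(6\theta N+2/\lambda,\ 9\theta N-10/\lambda)$ overlap once $N$ is large. This gives the last assertion. ∎
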